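\documentclass[prd,aps,amsmath,amssymb,nofootinbib,twocolumn]{revtex4}
\usepackage{hyperref}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cA}{{\cal A}}

\begin{document}

\title{A Ceiling on Leptoquark Events at IceCube from LHC Dilepton Counts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Limits on leptoquark signals at neutrino telescopes have so far been derived for specified models. They need not survive extra decay modes or cancellations among several leptoquarks. We derive a tree-level inequality that bounds the resonant yield on first generation quarks by a single LHC dilepton count. It holds for any number of leptoquarks with any masses and decays. With the measured cosmic flux and stated assumptions on the LHC acceptance, a scalar sector or a vector sector gives fewer than 0.4 resonances above 1 TeV per gigaton-year, and fewer than 0.025 above 2 TeV. The $\nu_\tau$ yield above 1 TeV is at most 11\% of that of the 600 GeV benchmark proposed for the PeV events. A second, weaker inequality covers arbitrary mixtures of spins, even if every dimension-six operator cancels.
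\end{abstract}

\maketitle

\section{Introduction}

The PeV neutrinos seen by IceCube are energetic enough to make TeV-scale leptoquarks on shell~\cite{Anchordoqui,Barger}. Dutta, Gao, Li, Rott and Strigari~\cite{Dutta} tied this possibility to an excess in CMS data through one scalar of mass 600--650 GeV. They found that a visible increase of the $\nu_\tau$ shower rate needs a Yukawa coupling of at least one to first generation quarks. They expected the LHC to test such a coupling, and larger telescopes to resolve its effect.

Later comparisons have mostly favored the laboratory~\cite{Dey,Becirevic,Babu}. An opening for tau neutrino telescopes~\cite{Huang} was closed by Kirk, Okawa and Wu~\cite{Kirk}. Bai, Xie and Zhou~\cite{Bai} find a reach comparable to that of the LHC for a first generation benchmark, and enhanced cross-sections are still discussed in connection with the highest energy events~\cite{Palmisano}.

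Each of these leptoquark studies fixes the particle content and the couplings, and the limits do not transfer to a general sector. Direct searches depend on the decay modes. In dilepton production one leptoquark can remove the events that another adds, and a scalar and a vector can cancel each other's four-fermion operators exactly. On-shell rates in a telescope always add.

Here we bound the telescope yield without specifying the sector. Three facts make this possible. The yield is controlled by the sum of squared couplings over $M^4$. The isoscalar combination of couplings selected by ice crosses into a dilepton amplitude that vanishes in the Standard Model (SM). Finally, leptoquarks of every spin tilt the angular dependence of that amplitude in the same direction.

The sign properties that we use are known from positivity bounds~\cite{Adams,deRham} and dimension-six sum rules~\cite{Remmen}. The closest application is by Li {\it et al.}~\cite{Li}, who projected limits on tree-level models from dimension-eight operators in Drell--Yan production. Goldberg and Weiler~\cite{Goldberg} used a dispersion relation to connect cosmic neutrino cross-sections with accelerator data. To our knowledge the inequalities between the two event counts, Eqs.~(\ref{eq:DA}), (\ref{eq:DB}) and (\ref{eq:main}), are new. They involve no expansion in $1/M^2$, which would fail for the masses that IceCube can reach.

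Section~\ref{sect:model} defines the class of models. Section~\ref{sect:lhc} derives the collider inequalities, and Section~\ref{sect:icecube} turns them into event numbers. Their scope is discussed in Section~\ref{sect:discussion}.

\section{A general leptoquark scenario}
\label{sect:model}

We write the first generation quarks as four left-handed Weyl fields $\psi\in\{u,d,u^c,d^c\}$ and fix a lepton doublet $(\nu,\ell)$ of any flavor. The elastic amplitude for $\ell\psi\to\ell\psi$ is diagonal in color and has the form
\be
{\cal M}=2S\,f_\psi(S,T),\qquad S+T+U=0 .
\ee
A constant $f_\psi$ would be the coefficient of $(\ell^\dagger\bar\sigma^\mu\ell)(\psi^\dagger\bar\sigma_\mu\psi)$ in the Lagrangian. The amplitudes for $\nu$ are defined in the same way.

By a leptoquark we mean any pole in $S$ (lepton--$\psi$ fusion) or in $U$ (lepton--$\bar\psi$ fusion). For mass $M$ and spin $J$, the residues of ${\cal M}$ are proportional to the Wigner functions $d^J_{00}=P_J(z)$ and $d^J_{11}=\frac12(1+z)P^{(0,2)}_{J-1}(z)$ respectively, where $z=1+2T/M^2$. At a $U$ pole the factor $\frac12(1+z)=-S/M^2$ is already present in ${\cal M}$. The two kinds of pole in $f_\psi$ are therefore
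\begin{align}
&+\frac{\kappa\,p(T)}{M^2-S}, & p&=P_J(z),\nonumber\\
&-\frac{\kappa\,p(T)}{M^2-U}, & p&=P^{(0,2)}_{J-1}(z).
\label{eq:poles}
\end{align}
Both polynomials equal one at $z=1$ and have all their zeros in $(-1,1)$. Hence
\be
p(T)\ge 1\quad\text{for } T\ge0 .
\label{eq:p}
\ee
At $T=0$ we have ${\cal M}=2Sf_\psi=-2Uf_\psi$. After averaging over the quark helicity, the optical theorem gives for either kind of pole
\be
\hat\sigma=\pi\kappa\,\delta(E_{\rm cm}^2-M^2).
\label{eq:optical}
\ee
Thus $\kappa\ge0$. Equation~(\ref{eq:optical}) is summed over all decay modes, including exotic ones.

Our assumptions are the following.

(i) We work at tree level in the leading order parton model. Fermion masses and quark mixing are neglected, as in the cross-sections of Refs.~\cite{Dutta,Kirk}.

(ii) The leptoquark masses and couplings respect $SU(2)_L$.

(iii) At fixed $T$, up to the squared dilepton masses used below, $f_\psi/S\to0$ as $|S|\to\infty$. This is the usual Regge condition ${\cal M}/S^2\to0$.

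By (iii) and Cauchy's theorem, $f_\psi$ is the sum of the poles (\ref{eq:poles}), subtracted once if necessary, plus a function $c_\psi(T)$. This function contains photon and $Z$ exchange, any $Z'$, and any dimension-six contact term.

Let $\kappa_k$ be the sum of the four residues, one for each $\psi$, that belong to the multiplet $k$. The sum over $\psi$ is a trace over complete $SU(2)_L$ multiplets. By (ii), $\kappa_k$ is then {\it the same for $\nu$ and for $\ell$}.

In the notation of Ref.~\cite{BRW}, with $y$ the coupling to our lepton doublet and a first generation quark,
\be
\kappa_k=\begin{cases}
\frac12|y|^2 & S_1,\ R_2,\ \tilde R_2\\
\frac32|y|^2 & S_3\\
|y|^2 & U_1,\ V_2,\ \tilde V_2\\
3|y|^2 & U_3 .
\end{cases}
\label{eq:list}
\ee
The scalars in the first two lines are $S$ poles, the vectors in the last two are $U$ poles, and all have $p=1$.

We call a sector {\it single-spin} if its poles are all scalars or all vectors from this list, and $c_\psi$ is that of the SM. Each multiplet may occur any number of times, with arbitrary further couplings to right-handed leptons, heavy quarks or new particles. A {\it general} sector is subject only to (i)--(iii). The benchmark of Ref.~\cite{Dutta} is a single $S_1$ with $M=600$ GeV and $|y|^2=2$, that is, $\kappa=1$.

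\section{The collider signals}
\label{sect:lhc}

The crossed process $\psi\bar\psi\to\ell^-\ell^+$ has $T=\hat s$, $S=-w\hat s$ and $U=-(1-w)\hat s$. Here $w=\frac12(1+\cos\theta)$ for $u,d$ and $w=\frac12(1-\cos\theta)$ for $u^c,d^c$, with $\theta$ the angle between the quark and the $\ell^-$. In terms of $a_\psi=\hat s f_\psi$,
\be
\frac{d\hat\sigma_\psi}{dw}=\frac{w^2|a_\psi|^2}{48\pi\hat s}.
\ee
The SM amplitude is
\be
a_\psi^{\rm SM}=e^2Q_\ell Q_\psi+\frac{(g^2+g'^2)\,g_\ell\, g_\psi\,\hat s}{\hat s-M_Z^2},
\ee
with $g_i=T_{3i}-Q_i\sin^2\theta_W$. For $\hat s\gg M_Z^2$, $g^2=0.42$ and $g'^2=0.13$, its values for $u,d,u^c,d^c$ are
\be
a^{\rm SM}_\psi=-0.116,\quad 0.094,\quad 0.043,\quad -0.022 .
\label{eq:SM}
\ee
Both $Q_\psi$ and $T_{3\psi}$ sum to zero over the four fields. The SM therefore drops out exactly from the isoscalar axial combination
\be
\cA(\hat s,w)=\sum_\psi a_\psi=C(\hat s)+\sum_k\frac{\pm\kappa_k\,p_k(\hat s)}{M_k^2/\hat s+w_k}.
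\label{eq:A}
\ee
An $S$ pole has the upper sign and $w_k=w$. A $U$ pole has the lower sign and $w_k=1-w$. In a single-spin sector $C=0$.

Consider now one dilepton signal region, with mean event count $n$. Let $L_u(\hat s,w)$ and $L_d(\hat s,w)$ be the $u\bar u$ and $d\bar d$ luminosities, multiplied by $1/(48\pi\hat s)$ and by the selection efficiency for left-handed leptons. We require three properties of the region.

(a) The selection is blind to the lepton charge. Then $L_q$ is even in $\cos\theta$ and serves for both $q$ and $q^c$.

(b) The ratio $r=L_d/L_u$ lies between $1/3$ and $4$. Its typical value at TeV masses is about $1/2$.

(c) At fixed $\hat s$, $L_q$ does not increase with $|\cos\theta|$.

Other helicities, other partons and other processes do not interfere with our four amplitudes. They can only add events, so
\be
n\ge\int d\hat s\,dw\,w^2\sum_{q=u,d}L_q\left(|a_q|^2+|a_{q^c}|^2\right).
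\label{eq:n}
\ee
In the SM the right side equals
\be
n_L=\int d\hat s\,dw\,w^2\,(b_uL_u+b_dL_d),
\label{eq:nL}
\ee
where Eq.~(\ref{eq:SM}) gives $b_u=0.0153$ and $b_d=0.0093$. We write $\langle\cdots\rangle$ for the average with the integrand of Eq.~(\ref{eq:nL}) as weight.

At every point the Cauchy--Schwarz inequality gives
\be
|\cA|^2\le\left(\frac2{L_u}+\frac2{L_d}\right)\sum_qL_q\left(|a_q|^2+|a_{q^c}|^2\right).
\label{eq:CS}
\ee
Multiplying by $b_uL_u+b_dL_d$ turns the first bracket into
\be
h(r)=2(1+1/r)(b_u+rb_d).
\ee
This function is convex, with $h(1/3)=0.147$ and $h(4)=0.13$. So $h\le0.15$ under (b), which also leaves room for the $M_Z^2/\hat s$ corrections above 1 TeV. Integrating with $w^2$, we obtain
\be
\langle|\cA|^2\rangle\le X^2,\qquad X^2\equiv0.15\,\frac{n_{\max}}{n_L},
\label{eq:X}
\ee
where $n_{\max}$ is the experimental upper limit on $n$. No background has been subtracted. Any part of phase space where (b) fails can be omitted from both integrals, at the cost of a smaller $n_L$, as long as (a) and (c) are kept.

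It remains to bound $\langle|\cA|^2\rangle$ from below. At fixed $\hat s$ put $\xi=2w-1$. The weight is $(1+\xi)^2\rho(\xi)$, where $\rho$ is even and does not increase with $|\xi|$. The normalized second moment $m_2$ of $\rho$ is then at most $1/3$. The mean of $\xi$ is $2m_2/(1+m_2)$, which lies in $[0,\frac12]$. The mean of $w$ at fixed $\hat s$ thus obeys
\be
\tfrac12\le\bar w\le\tfrac34 ,
\ee
and $\bar w_k\le\frac34$ for both kinds of pole. We also define
\be
\bar s=\frac1{\langle1/\hat s\rangle},\qquad D(M_0)=\sum_{M_k\ge M_0}\frac{\kappa_k}{M_k^4}.
\ee
The sum $D$ will control the IceCube rate.

{\it Single-spin sectors.} All terms in Eq.~(\ref{eq:A}) have the same sign. Jensen's inequality for the function $1/x$ gives
\be
X\ge\langle|\cA|\rangle\ge\sum_k\frac{\kappa_k}{M_k^2/\bar s+3/4}.
\label{eq:jensen}
\ee
The quantity $\kappa_k/M_k^4$ is the $k$th term times $(M_k^2/\bar s+\frac34)/M_k^4$, a factor that decreases with $M_k$. Dropping the terms with $M_k<M_0$, we find
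\be
D(M_0)\le\frac{X}{M_0^2}\left(\frac1{\bar s}+\frac3{4M_0^2}\right).
\label{eq:DA}
\ee
Lighter leptoquarks are allowed. The mass $M_0$ only specifies which states are counted.

{\it General sectors.} The terms in Eq.~(\ref{eq:A}) may now cancel, but their variations with angle cannot. For both kinds of pole, subtraction at $w=\bar w$ gives
\begin{align}
\cA(w)-\cA(\bar w)&=(\bar w-w)\,Z(w),\\
Z(w)&=\sum_k\frac{\kappa_k\,p_k(\hat s)}{(M_k^2/\hat s+w_k)(M_k^2/\hat s+\bar w_k)}.\nonumber
\end{align}
The unknown $C(\hat s)$ has disappeared. From $p_k\ge1$, $w_k\le1$ and $\bar w_k\le\frac34$,
\be
Z(w)\ge Y(\hat s)\equiv\sum_k\frac{\kappa_k}{(M_k^2/\hat s+1)(M_k^2/\hat s+3/4)}.
\ee
Let $\sigma_w^2$ be the variance of $w$ at fixed $\hat s$. Since $\bar w-w$ has zero mean,
\be
\langle(\bar w-w)\cA\rangle_{\hat s}=\langle(\bar w-w)^2Z\rangle_{\hat s}\ge\sigma_w^2Y .
\ee
The Cauchy--Schwarz inequality then gives $\langle|\cA|^2\rangle_{\hat s}\ge\sigma_w^2Y^2$. Suppose that $\sigma_w\ge\sigma_0$ throughout the region. Since $Y$ is convex in $1/\hat s$, we have $X\ge\sigma_0\langle Y\rangle\ge\sigma_0Y(\bar s)$. The step that led to Eq.~(\ref{eq:DA}) now yields
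\be
D(M_0)\le\frac{X}{\sigma_0}\left(\frac1{\bar s}+\frac1{M_0^2}\right)\left(\frac1{\bar s}+\frac3{4M_0^2}\right).
\label{eq:DB}
\ee
This applies, for example, to an $\tilde R_2$ and a $V_2$ with equal $\kappa/M^2$, whose dimension-six operators cancel.

The constant in Eq.~(\ref{eq:X}) cannot be lowered below $h(1/3)$ under (a)--(c), even for scalars. Take a narrow mass window, $r=1/3$, and very heavy $S_1,S_3,R_2,\tilde R_2$. They can shift the four amplitudes by any non-negative amounts with $\delta a_u\ge\delta a_d/2$. For $0.35\le\cA\le2.6$ this allows
\be
a_u=a_{u^c}=\cA/8,\qquad a_d=a_{d^c}=3\cA/8,
\ee
which saturates Eq.~(\ref{eq:CS}). At $\cA=\sqrt{h(1/3)}\simeq0.38$ the count equals the SM count, although some shifts exceed every SM amplitude. Limits derived one coupling at a time miss such sectors.

\begin{table}[t]
\begin{tabular}{c|c|cc|ccc}
\hline
 & cut (TeV) & observed & expected & $n_{\max}$ & $n_L\ge$ & $X$\\
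\hline
$ee$ & $m_{ee}>2.20$ & 19 & $12.4\pm1.9$ & 27.9 & 5.6 & 0.87\\
$\mu\mu$ & $m_{\mu\mu}>2.07$ & 6 & $9.6\pm2.1$ & 11.9 & 4.0 & 0.67\\
$\tau\tau$ & $m_T^{\rm tot}>1.00$ & 24 & $\approx23$ & 33.8 & 6.9 & 0.86\\
\hline
\end{tabular}
\caption{ATLAS signal regions with 139 fb$^{-1}$~\cite{ATLASll,ATLAStt}. The $\tau\tau$ row is the fully hadronic $b$-veto category. Each $n_{\max}$ is the 95\% Poisson upper limit on the total mean. The values of $n_L$ rest on the assumptions in the text.}
\label{tab:lhc}
\end{table}

Table~\ref{tab:lhc} lists the regions we use. Turning them into numbers takes three further inputs. We have chosen these with a margin, but they are assumptions and do not come from a detector simulation.

First, we take SM $u\bar u$ and $d\bar d$ annihilation to supply at least 80\% of the $ee$ and $\mu\mu$ expectations, each lowered by one standard deviation, and at least 60\% of the $\tau\tau$ expectation. For right-handed leptons the analogues of $b_u,b_d$ are $0.0080$ and $0.0023$. At equal efficiency and $r\ge1/3$ they therefore contribute less than $n_L/2$. We divide by $1.5$ to obtain $n_L$ for $e$ and $\mu$. For $\tau$ we divide by $2$, which allows a doubled efficiency for the harder decays of $\tau_R$.

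Second, we set $\bar s$ equal to the square of the cut. Up to resolution this underestimates $\bar s$, since $m_T^{\rm tot}\le m_{\tau\tau}$, and so it weakens the bounds.

Third, we take $\sigma_0=0.17$ for $e$ and $\mu$. The weight $w^2$ gives $\sigma_w=0.194$ for full acceptance and $0.173$ for $|\cos\theta|<0.8$. Coverage of $|\eta|<2.4$ contains the latter range for pair rapidities below 1.3, which is nearly all pairs above 2 TeV. A transverse mass cut narrows the angular range, so we do not evaluate Eq.~(\ref{eq:DB}) for $\tau$.

The bounds scale only as $n_L^{-1/2}$. The unfolded $\tau\tau$ spectrum~\cite{ATLASunf}, which agrees with the SM, offers an alternative to the last row. Its bin $m_{\rm vis}>635$ GeV, with an assumed $n_{\max}/n_L=4$, gives $\tau$ bounds weaker by a factor 1.6--2.3 for $M_0\ge1$ TeV.

\section{IceCube neutrino events}
\label{sect:icecube}

If a neutrino forms a resonance on a given parton, the antineutrino forms the conjugate state on the antiparton with the same $\kappa$. For an isoscalar nucleon of mass $m$, Eq.~(\ref{eq:optical}) then gives\footnote{The 5:4 proton to neutron ratio of ice raises the result by at most a factor $10/9$.}
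\be
\sigma_\nu+\sigma_{\bar\nu}=\frac{\pi}{2s}\sum_k\kappa_k\,F(M_k^2/s),\qquad s=2mE .
\ee
Here $F=u+\bar u+d+\bar d$ is the proton density at the scale $M_k$. The couplings enter only through the $\kappa_k$ of Eq.~(\ref{eq:A}).

Let the flux of each flavor be $\Phi(E)/E^2$, isotropic and shared equally between $\nu$ and $\bar\nu$, with $\Phi\propto E^{2-\gamma}$ and $2\le\gamma\le3$. For our upper bounds it is enough that the true flux lie below this form. Let ${\cal E}$ be the number of target nucleons times the live time. Without absorption in the Earth, the mean number of resonances made in the detector by one flavor is
\begin{align}
N&=2\pi{\cal E}\int dE\,\frac{\Phi(E)}{E^2}\,(\sigma_\nu+\sigma_{\bar\nu})\nonumber\\
&=2\pi^2m\,{\cal E}\sum_k\frac{\kappa_k}{M_k^4}\,\Phi(E_k)\,F_\gamma(M_k).
\label{eq:sumrule}
\end{align}
We have substituted $E=E_k/x$, with $E_k=M_k^2/2m$, and defined the usual spectrum-weighted moment $F_\gamma=\int_0^1dx\,x^{\gamma-1}F$.

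The shape of the parton densities is not needed. $F_2$ is a momentum fraction, and H\"older's inequality gives
\be
F_\gamma\le F_2^{\,3-\gamma}F_3^{\,\gamma-2}.
\ee
With $t=\int(\alpha_s/2\pi)\,d\ln\mu^2$ and gluon moments $G_n$, leading order evolution reads
\be
\frac{dF_2}{dt}=-\frac{16}9F_2+\frac23G_2,\quad
\frac{dF_3}{dt}=-\frac{25}9F_3+\frac7{15}G_3 .
\ee
At 2 GeV we take $F_2\le0.56$ and $F_3\le0.135$, rounding up global fit values~\cite{Lin}. We take $G_2\le0.52$ and $G_3\le0.08$ at all higher scales. Integration gives
\begin{align}
F_2&\le0.195+0.365\,e^{-16t/9},\nonumber\\
F_3&\le0.0135+0.122\,e^{-25t/9}.
\end{align}
For $\mu\ge600$ GeV we have $t\ge0.28$. Hence $F_2\le0.42$, $F_3\le0.07$ and $F_{2.58}\le0.149$.

Since $\Phi$ does not increase with energy, the yield of states heavier than $M_0$ obeys
\be
N(M_0)\le2\pi^2m\,{\cal E}\,\Phi(E_0)\,F_\gamma^{\max}\sum_{\ell}D_\ell(M_0),
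\label{eq:main}
\ee
where $E_0=M_0^2/2m$ and each $D_\ell$ is bounded by Eq.~(\ref{eq:DA}) or (\ref{eq:DB}). This is our main result. The bound contains no parameter of the leptoquark sector.

One gigaton-year is ${\cal E}=1.90\times10^{46}$ s. Measure $\Phi$ in units of $10^{-8}$ GeV\,cm$^{-2}$s$^{-1}$sr$^{-1}$ and $D$ in TeV$^{-4}$. The factor $2\pi^2m{\cal E}$ is then 1.37 per Gt\,yr. The central IceCube fit $\Phi=1.68\,(E/100\text{ TeV})^{-0.58}$~\cite{ICflux} gives
\be
\frac{N(M_0)}{\text{Gt yr}}\le0.131\left(\frac{\text{TeV}}{M_0}\right)^{1.16}\sum_\ell D_\ell(M_0).
\label{eq:number}
\ee
Any additional flux lying below a constant $\Phi_c$, such as a cosmogenic component, adds at most $0.58\,\Phi_c\sum_\ell D_\ell$.

\begin{table}[t]
\begin{tabular}{c|ccc|c|c|c}
\hline
$M_0$ & \multicolumn{4}{c|}{single-spin} & general & SM\\
(TeV) & $D_e$ & $D_\mu$ & $D_\tau$ & $N_{e+\mu+\tau}$ & $N_{e+\mu}$ & $N_{e+\mu+\tau}$\\
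\hline
1.0 & 0.84 & 0.66 & 1.51 & 0.40 & 1.41 & 5.1\\
1.5 & 0.21 & 0.17 & 0.51 & 0.073 & 0.28 & 2.0\\
2.0 & 0.086 & 0.071 & 0.26 & 0.025 & 0.11 & 1.0\\
3.0 & 0.029 & 0.024 & 0.11 & 0.0057 & 0.034 & 0.38\\
\hline
\end{tabular}
\caption{Upper bounds on $D$ (TeV$^{-4}$) and on the resonances made on first generation quarks per Gt\,yr. The last column estimates the SM interactions above $E_0$ for the same unabsorbed flux, using $\sigma\simeq0.9\,(E/\text{PeV})^{0.4}$ nb as an approximation to Ref.~\cite{CSMS}.}
\label{tab:ice}
\end{table}

Table~\ref{tab:ice} shows the results. For $M_0=1$ TeV a single-spin sector adds at most about 8\% to the number of SM interactions above threshold. This is less than the present uncertainty in the flux normalization.

We can compare directly with Ref.~\cite{Dutta}. For a common flux and parton moment, Eq.~(\ref{eq:sumrule}) is proportional to $\sum_k\kappa_k(M_k/\text{TeV})^{-5.16}$. This sum equals 14.0 for their benchmark and 7.0 at their visibility threshold $|y|=1$. For all $\nu_\tau$ resonances above 1 TeV together it is at most 1.51. No single-spin sector at these masses can supply more than 11\% of the benchmark signal, or 22\% of the threshold signal.

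At 600 GeV itself Eq.~(\ref{eq:DA}) gives $D_\tau\le7.4$, only just below the benchmark value 7.7. There a known low energy constraint~\cite{Davidson,Cirigliano} does better for the flavor structure of Ref.~\cite{Dutta}. Any number of $S_1$, without couplings to muons or to $u_R$, multiply the $\tau\to\pi\nu_\tau$ amplitude by $1+\frac12v^2\sum_k\kappa_k/M_k^2$, with $v=246$ GeV. The measured factor is $0.996\pm0.004$~\cite{HFLAV}. At two standard deviations $\sum_k\kappa_k/M_k^2\le0.133$ TeV$^{-2}$, and Eq.~(\ref{eq:number}) gives $N\le0.09$ per Gt\,yr above 600 GeV.

The same $N$ also bounds the effect of extra absorption in the Earth, if regeneration is neglected. Fix an energy and a direction. Let $\lambda$ be the SM optical depth and $\sigma'$ the resonant cross-section. In units of flux times exposure, the number of resonant events added is at most $\sigma'e^{-\lambda}$. The number of SM events removed is
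\be
\sigma_{\rm SM}\,e^{-\lambda}\left(1-e^{-\lambda\sigma'/\sigma_{\rm SM}}\right)\le\sigma'\lambda e^{-\lambda}.
\ee
Since $(1+\lambda)e^{-\lambda}\le1$, the mean number of contained events added or removed is at most $N$. So is the probability that resonance production changes the contained sample at all. A test for it with false alarm probability $\alpha$ therefore succeeds with probability at most $\alpha+N$, whatever use it makes of energy, flavor or topology.

Twenty years with a 0.5 Gt fiducial mass give $N\le0.73$ for single-spin states above 1.5 TeV, and $N\le0.25$ above 2 TeV. Even a background-free decay mode would leave IceCube with less than one expected contained event.

{\bf One limitation} is that $N$ counts resonant events, the signal studied in Ref.~\cite{Dutta}. Off-shell exchange and its interference with the SM also modify ordinary scattering, and we have not bounded that effect. Higher order corrections are omitted as well. For scalar resonance production they are below about 20\%~\cite{Bai}.

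\section{Discussions}
\label{sect:discussion}

One dilepton count per lepton flavor limits the resonant signal of an entire leptoquark sector. For one leptoquark with known decays, dedicated analyses~\cite{Kirk,HighPT} remain stronger than Eq.~(\ref{eq:DA}). What we add is a ceiling that extra states, hidden decays and tuned interference cannot lift. Mixing spins costs a factor $(1+M_0^2/\bar s)/\sigma_0$. For $\nu_\tau$ with mixed spins we have the inequality but no numerical limit, and an angular measurement of high-mass $\tau$ pairs would supply one.

Several assumptions can be relaxed. Finite widths in the propagators replace $\kappa_k$ by the positive K\"all\'en--Lehmann measure $\hat\sigma(M^2)\,dM^2/\pi$. The proofs are unchanged, and $N$ then counts $s$-channel events of invariant mass above $M_0$. Equation~(\ref{eq:DA}) also survives any $Z'$ whose charges allow the SM up and down Yukawa couplings, because such charges sum to zero over $\psi$.

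Electroweak breaking can be included too. Suppose that it leaves the squared mass matrix between $1-\delta$ and $1+\delta$ times its symmetric value. The sum in Eq.~(\ref{eq:jensen}) is a quadratic form in $(M^2/\bar s+\frac34)^{-1}$, and inversion reverses the order of positive matrices. The neutrino sum is thus at most $(1+\delta)/(1-\delta)$ times the charged lepton sum, and Eq.~(\ref{eq:DA}) weakens by that factor.

The argument extends to strange and charm targets, whose SM amplitudes also sum to zero. One replaces $h$ by $2(L_u/L_s+L_u/L_c)(b_u+rb_d)$ and $F$ by $2\max(s+\bar s,c+\bar c)$. We leave this bound unevaluated, since it depends on the sea luminosities at large $x$. The argument fails for $\nu b_L$ fusion, whose partner process needs top quarks in the proton.

On first generation quarks, a detector with 100 Gt\,yr of exposure would contain at most 40 single-spin resonances above 1 TeV, to be compared with about 500 SM interactions before absorption. It would contain at most 2.5 above 2 TeV. Under our assumptions, a significantly larger signal could not be attributed to any such sector.

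\end{document}
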